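\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pW}{\mathit{pW}}
\newcommand{\rs}{\rightsquigarrow}

\title{Proper-walk connection of prescribed pairs in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proper-walk connection number of a graph is the least number of edge colours with which every two vertices can be joined by a walk whose consecutive edges have different colours. Bang-Jensen, Bellitto and Yeo proved that it can be computed in polynomial time. We compute it, with an optimal colouring, in linear time. We obtain the same bound for the more general problem where the pairs to be joined are listed in the input, except for trees with three or more colours, where that problem is NP-complete. We also solve in linear time the variant that asks for a spanning closed walk. Finally, we prove that the problem becomes NP-complete if some edges are precoloured, if the graph is directed, or if the walks must be trails.
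\end{abstract}

\section{Introduction}

A walk in an edge-coloured graph is properly coloured if any two consecutive edges on it have different colours. Borozan et al.\ \cite{Bor} asked how many colours a graph needs for all its pairs of vertices to be joined by properly coloured paths. Huang and Li \cite{HL} proved that it is NP-complete to decide whether two are enough, and Ducoffe, Marinescu-Ghemeci and Popa \cite{DMP} did so for directed paths in digraphs.

Melville and Goddard \cite{MG} replaced paths by walks and called the resulting parameter the \textbf{proper-walk connection number}, written $\pW(G)$. They showed that it is at most 3 for graphs with a cycle and at most 2 for bridgeless graphs, and they settled the bipartite case. Bang-Jensen, Bellitto and Yeo \cite{BBY} then characterized the graphs with $\pW(G)=2$ and deduced that an optimal colouring can be found in polynomial time. Their method tests each edge for membership in all odd cycles and, when no edge passes the test, repeatedly improves a family of odd cycles.

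Several variants were left open in \cite{BBY}. One of them asks for closed walks, as in the colour-connectivity of Saad \cite{Saad}, and another prescribes the colours of some edges. Both were also suggested in \cite{MG}. A third asks for trails. Here Goddard and Melville \cite{GM} characterized the graphs that need exactly $k$ colours for each $k\geqslant4$, and the complexity of the case $k=2$ was not known. For walks in digraphs, Fiedorowicz, Sidorowicz and Sopena \cite{FSS} gave sufficient conditions for two colours to be enough.

Our main result (Theorem \ref{main}) strengthens the theorem of \cite{BBY} in two ways. The running time drops to $O(n+m)$ for a graph with $n$ vertices and $m$ edges. Moreover, the set of all pairs can be replaced by an arbitrary list $R$ of pairs, at an extra cost of $O(|R|)$. That is, we solve the following problem in linear time on every graph that has a cycle.

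\begin{center}
\fbox{\begin{minipage}{0.95\columnwidth}
\textbf{Connecting prescribed pairs}\\[5pt]
\textbf{Input:} A connected graph $G$ and a non-empty set $R$ of unordered pairs of distinct vertices, called \textbf{demands}.\\
\textbf{Output:} The least number $\pW(G,R)$ of colours in an edge-colouring under which the two ends of each demand are joined by a properly coloured walk, and such a colouring.
\end{minipage}}
\end{center}

Prescribed pairs call for colourings of a new kind. For example, attach a leaf to each vertex of a 5-cycle and let $R$ consist of the five pairs of leaves with adjacent neighbours. Colouring the cycle 1 and the pendant edges 2 meets all demands. Here walks along the cycle are blocked at all five of its vertices, whereas the colourings built in \cite{BBY} block them at one place only. Theorem \ref{char} shows that one place would not do in this example.

We then determine the complexity of the four variants above. Colour-connectivity can be handled in linear time (Theorem \ref{tours}). The problems with precoloured edges, with digraphs and with trails are NP-complete (Theorems \ref{ext}, \ref{dir} and \ref{trail}).

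\subsection*{Terminology and definitions}

Input graphs are finite, simple and connected, with $n\geqslant2$. A \textbf{trail} is a walk that repeats no edge. A colouring is \textbf{connecting} if every two vertices are joined by a properly coloured walk. As in \cite{BBY}, an edge $e$ of a non-bipartite graph $G$ is \textbf{stubborn} if $G-e$ is bipartite. In an oriented graph, $u\rs v$ means that there is a directed path, possibly of length 0, from $u$ to $v$. We write $[i,j]$ for $\{i,\dots,j\}$.

Running times refer to the usual random access machine. We use three standard tools. Depth-first search finds the bridges of a graph in linear time. A connected graph has a strongly connected orientation if and only if it has no bridge \cite{Rob}, and the same search finds one. Lowest common ancestors in a rooted tree can be found in constant time after linear preprocessing \cite{HT}.

\section{The cases $k\neq2$}\label{easy}

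\subsection{One colour and three colours}

One colour is enough if and only if every demand is an edge, which bucket sorting checks in linear time.

\begin{theorem}[\cite{MG}, see also \cite{BBY}]\label{three}
Every connected graph with a cycle has a connecting 3-edge-colouring.
\end{theorem}

The construction in \cite{MG} takes linear time. It picks a connected spanning subgraph with exactly one cycle and colours that cycle properly. At each vertex of the cycle, the other edges of the subgraph receive the missing colour. Each further edge of the subgraph receives a colour different from that of the next edge towards the cycle.

\subsection{Trees}

A properly coloured walk in a tree is a path. Hence a colouring of a tree is connecting if and only if it is proper, and a greedy colouring from a root achieves the optimum $\Delta(G)$ in linear time. The situation is different for prescribed pairs.

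\begin{prop}\label{star}
For each $k\geqslant3$, deciding whether $\pW(G,R)\leqslant k$ is NP-complete when $G$ is a star.
\end{prop}

\begin{proof}
Given a graph $F$ with at least one edge, take the star with leaf set $V(F)$ and let $R=E(F)$. A demand is met exactly when the edges at its two leaves have different colours. So $\pW(G,R)$ is the chromatic number of $F$.
\end{proof}

It remains to decide when two colours are enough.

\section{Connecting with two colours}

Throughout this section the colours are 1 and 2.

\subsection{Colourings as orientations}

A \textbf{frame} of $G$ is a partition $(V_1,V_2)$ of its vertices such that the edges between $V_1$ and $V_2$ form a connected spanning subgraph $H$. For instance, the bipartition of a spanning tree is a frame. The edges outside $H$ are called \textbf{odd}.

We say that an edge of colour $i$ \textbf{leaves} those of its ends that lie in $V_i$ and \textbf{enters} the others. A colouring thus amounts to an orientation of $H$, together with a choice for each odd edge: it is \textbf{outgoing} if it leaves both its ends and \textbf{incoming} if it enters both. Two edges at a vertex have different colours exactly when one enters it and the other leaves it. Swapping the colours reverses all arcs and exchanges the two kinds of odd edges. For bipartite graphs, this is the correspondence used in \cite{MG,BBY}.

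\begin{lemma}\label{dict}
Suppose that there is either no odd edge, or a single odd edge $e=xy$, which is outgoing. Two distinct vertices $u,v$ are joined by a properly coloured walk if and only if, possibly after exchanging $u$ and $v$,
\begin{itemize}
\item[(a)] $u\rs v$, or
\item[(b)] $e$ exists, $u\rs x$ and $v\rs y$.
\end{itemize}
The same holds for trails, provided that the two paths in (b) are required to be edge-disjoint.
\end{lemma}

\begin{proof}
A walk in $H$ is properly coloured if and only if it or its reverse is directed. Now consider an occurrence of $e$ in a properly coloured walk. The next edge must enter the vertex it shares with $e$, so it is an arc traversed backwards. By induction, so are all later edges. Symmetrically, all earlier edges are arcs traversed forwards. This gives (b), with edge-disjoint paths if the walk is a trail. Conversely, the two paths of (b) and the edge $e$ form a properly coloured walk, which is a trail if the paths are edge-disjoint.
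\end{proof}

Let $T$ be the tree whose \textbf{nodes} are the components left when the bridges of $H$ are deleted, and whose edges are these bridges. If $u\rs v$ in $H$, then the node of $u$ reaches the node of $v$ in $T$. The converse holds when every node is strongly oriented. When dealing with walks we shall always orient the nodes strongly, and we identify a vertex with its node where convenient.

Given an odd edge $e=xy$, the \textbf{spine} is the path $P=p_0\dots p_s$ of $T$ from the node of $x$ to the node of $y$. The \textbf{branch} $T_i$ is the component of $T-E(P)$ that contains $p_i$, rooted at $p_i$. Its nodes, and the vertices in them, have \textbf{position} $i$. All these objects are computed in linear time.

\subsection{Graphs with no stubborn edge}

It is proved in \cite{BBY} that two colours connect any non-bipartite graph without stubborn edges. The following argument is shorter and needs only one spanning tree.

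\begin{theorem}\label{nostub}
Given a non-bipartite graph $G$, one can find in time $O(n+m)$ either a stubborn edge or a connecting 2-edge-colouring.
\end{theorem}

\begin{proof}
Take any frame and an odd edge $e=xy$. If $e$ is the only odd edge, it is stubborn. Otherwise, for each odd edge $g\neq e$, let $\alpha(g)\leqslant\beta(g)$ be the positions of its ends. Among these edges, choose $g'$ minimizing $\beta$ and $g''$ maximizing $\alpha$; they may coincide.

Suppose that $i=\alpha(g'')<\beta(g')$. Then every odd edge, including $e$, has one end on each side of the bridge $f=p_ip_{i+1}$ of $H$. Exchanging $V_1$ and $V_2$ on one side of $f$ gives a bipartition of $G-f$. Hence $f$ is stubborn.

Suppose now that $c=\beta(g')\leqslant\alpha(g'')$. Orient the spine away from $p_c$ and each branch towards its root. Make $e$ outgoing and all other odd edges incoming. Then every vertex at position at most $c$ reaches $x$, and every vertex at position at least $c$ reaches $y$.

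In particular, both ends of $g'$ reach $x$. Go backwards from $x$ to one end of $g'$, traverse $g'$, and go forwards to $x$. This is a properly coloured walk $W_x$ from $x$ to $x$ whose first and last edges enter $x$. In the same way, $g''$ gives a walk $W_y$ at $y$.

Let $u,v$ be two vertices. If one reaches $x$ and the other reaches $y$, they are joined through $e$. If both reach $x$, go forwards from $u$ to $x$, follow $e\,W_y\,e$, and go backwards from $x$ to $v$. If both reach $y$, use $W_x$ instead.
\end{proof}

\subsection{Bundles and bipartite graphs}

In the rest of this section, either $G$ is bipartite and $H=G$, or $G$ has a stubborn edge $e=xy$ and $H=G-e$. In the second case $e$ lies on an odd cycle, so $H$ is connected and its bipartition is a frame with $e$ as only odd edge. Up to swapping the colours, $e$ is outgoing. In the first case we set $s=0$ and take any node as $p_0$.

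Given an orientation of $T$, a demand is \textbf{direct} if the path of $T$ between its ends is directed, in one direction or the other. It is \textbf{diverted} if $e$ exists, one end reaches $p_0$ and the other reaches $p_s$. By Lemma \ref{dict}, we have $\pW(G,R)\leqslant2$ if and only if some orientation of $T$ makes each demand direct or diverted. We call such an orientation a \textbf{solution}.

A demand is \textbf{local} if its ends have the same position, and is a \textbf{chord} otherwise. An orientation of $T_i$ is \textbf{good} if
\begin{itemize}
\item[(G1)] every local demand in $T_i$ is direct, and
\item[(G2)] for every end $u$ of a chord in $T_i$, the path between $u$ and $p_i$ is directed, in one direction or the other.
\end{itemize}
Every solution satisfies (G2). A branch is \textbf{consistent} if it has a good orientation. We encode an orientation of a branch by putting $z(w)=1$ if the edge between $w$ and its parent points towards the root, and $z(w)=-1$ otherwise.

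\begin{lemma}\label{bundles}
In total time $O(n+m+|R|)$ one can find the consistent branches and, for each of them, a good orientation $z_0$ and a partition of its edges into \textbf{bundles} with the following property: its good orientations are exactly those obtained from $z_0$ by reversing a union of bundles.
\end{lemma}

\begin{proof}
A local demand $\{u,v\}$ with lowest common ancestor $a$ is direct if and only if the paths from $u$ and from $v$ up to $a$ are directed and, when $a\notin\{u,v\}$, we have $z(u)=-z(v)$. So (G1) and (G2) consist of at most $|R|$ equations $z(u)=-z(v)$ and of the requirement that at most $2|R|$ upward paths be directed.

That requirement amounts to the equations $z(w)=z(w')$, where $w'$ is the parent of $w$, for all $w$ such that one of these paths starts at or below $w$ and ends strictly above $w'$. To list them, compute from the leaves upwards the least depth reached by a path starting at or below each node.

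We now have $O(n+|R|)$ equations of the form $z(u)=\pm z(v)$. View them as the edges of a graph on the variables. A search of this graph either finds a contradiction in a given branch or solves its equations. The connected components are the bundles.
\end{proof}

\begin{corollary}\label{bip}
If $G$ is bipartite, then $\pW(G,R)\leqslant2$ if and only if $T$ is consistent. This can be decided, and a colouring found, in time $O(n+m+|R|)$.
\end{corollary}

The corollary is a version for unordered pairs of the classical reduction of orientation problems to trees, see Hassin and Megiddo \cite{HM}.

\subsection{Graphs with a stubborn edge}

Assume now that $e$ exists. We extend the spine by two fixed auxiliary arcs $p_0\to p_{-1}$ and $p_s\to p_{s+1}$. Each $p_i$ with $i\in[0,s]$ then has a left and a right spine arc. The index $i$ is a \textbf{turn} if these two arcs both enter or both leave $p_i$. Since the auxiliary arcs point in opposite directions, the number of turns is odd. Conversely, every subset of $[0,s]$ of odd size is the set of turns of exactly one orientation of $P$.

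\begin{lemma}\label{turns}
A demand with ends $u,v$ at positions $i\leqslant j$ is diverted if and only if $u\rs p_i$, $v\rs p_j$ and all turns lie in $[i,j]$. If it is direct, no turn lies strictly between $i$ and $j$.
\end{lemma}

\begin{proof}
If $i<j$, we cannot have $u\rs p_s$ and $v\rs p_0$, since $p_ip_{i+1}$ would be used in both directions. If $i=j$, these two relations are equivalent to $u\rs p_0$ and $v\rs p_s$. So the demand is diverted exactly when $u\rs p_i\rs p_0$ and $v\rs p_j\rs p_s$. Now $p_i\rs p_0$ means that no turn is smaller than $i$, and $p_j\rs p_s$ means that no turn is larger than $j$. The last assertion is clear.
\end{proof}

Each chord can be served in two ways, but only $s+1$ combinations of choices will matter. A chord with positions $i<j$ \textbf{passes over} $c$ if $i<c<j$. For $c\in[0,s]$, \textbf{routing $c$} asks that the chords passing over $c$ be diverted and that all other chords be direct.

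Fix $c$. The route of a chord with positions $i<j$ \textbf{crosses} the indices outside $[i,j]$ if the chord is to be diverted, and the indices strictly between $i$ and $j$ if it is to be direct. Let $N(c)$ be the set of indices in $[0,s]$ crossed by no route.

Each end $u$ of a chord also has a \textbf{side} $\sigma_c(u)$, which is $-1$ for left and $1$ for right. For a chord that is to be direct, the end at position $i$ has side $1$ and the end at position $j$ has side $-1$. For a chord that is to be diverted, it is the opposite. Ends of different chords are regarded as different, even if they are at the same node.

Suppose that (G2) holds. By Lemma \ref{turns}, a chord is served as routing $c$ asks if and only if its route crosses no turn and each of its ends $u$ that is not a root satisfies
\begin{equation}\label{side}
z(u)=1\iff\text{the spine arc on side $\sigma_c(u)$ of the root of $u$ leaves that root.}
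\end{equation}
We assign such an end $u$ to the bundle that contains the edge from $u$ to its parent. An index $i$ is
\begin{itemize}
\item \textbf{turnable} if $T_i$ is consistent and $z_0(u)$ is constant on the ends assigned to each bundle of $T_i$;
\item \textbf{$c$-passable} if $T_i$ is consistent and $z_0(u)\sigma_c(u)$ is constant on the ends assigned to each bundle of $T_i$.
\end{itemize}

\begin{lemma}\label{local}
Fix an orientation of the spine. The branch $T_i$ has a good orientation satisfying \eqref{side} if and only if $i$ is a turn and is turnable, or $i$ is not a turn and is $c$-passable.
\end{lemma}

\begin{proof}
Put $\omega(\sigma)=1$ if the spine arc on side $\sigma$ leaves $p_i$, and $\omega(\sigma)=-1$ otherwise. By Lemma \ref{bundles}, we need a sign $\lambda$ for each bundle such that $\lambda z_0(u)=\omega(\sigma_c(u))$ for all its ends $u$. If $i$ is a turn, $\omega$ is constant. If not, $\omega$ is either $\sigma\mapsto\sigma$ or $\sigma\mapsto-\sigma$.
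\end{proof}

Let $A$ be the set of turnable indices and let $F(c)$ be the set of indices that are not $c$-passable. Define $F'(c)$ like $F(c)$, with the same bundles, but ignoring both ends of every chord that has an end at position $c$. Lemma \ref{local} and its proof remain valid when these chords are ignored.

\begin{theorem}\label{char}
Let $G$ be a non-bipartite graph with a stubborn edge. Then $\pW(G,R)\leqslant2$ if and only if, for some $c\in[0,s]$, one of the following holds:
\begin{itemize}
\item[(I)] there is a set $B$ of odd size with $F(c)\subseteq B\subseteq A\cap N(c)$;
\item[(II)] $F'(c)\subseteq\{c\}$.
\end{itemize}
\end{theorem}

\begin{proof}
$\Rightarrow$: Take a solution and let $B$ be its set of turns.

If $|B|\geqslant3$, let $c$ be a turn that is neither the smallest nor the largest. By Lemma \ref{turns}, a diverted demand is a chord passing over $c$, and no such chord is direct. Hence all branches have good orientations and the chords follow routing $c$. No route crosses a turn, so $B\subseteq N(c)$. Lemma \ref{local} gives $F(c)\subseteq B\subseteq A$, and (I) holds.

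If $B=\{c\}$, Lemma \ref{turns} shows that the local demands outside $T_c$ are direct and that the chords with no end at position $c$ follow routing $c$. Lemma \ref{local}, applied to each $i\neq c$, gives (II).

$\Leftarrow$: Under (I), orient the spine with set of turns $B$, and orient the branches by Lemma \ref{local}. All local demands are direct and all chords follow routing $c$.

Under (II), orient the spine away from $p_c$, so that $c$ is the only turn, and orient $T_c$ towards $p_c$. Orient the other branches by Lemma \ref{local}, ignoring the chords with an end at position $c$. No route crosses $c$, so every demand with no end in $T_c$ is served. The local demands in $T_c$ are diverted. Finally, consider a chord with ends $u$ in $T_c$ and $v$ in $T_j$, say with $j>c$. By (G2), either $p_j\rs v$ or $v\rs p_j$. In the first case $u\rs p_c\rs p_j\rs v$. In the second case $u\rs p_0$ and $v\rs p_s$.
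\end{proof}

In the example of the introduction, each branch is a single edge carrying two chord ends. For any $c$, take a vertex of the 5-cycle that is neither $p_c$ nor adjacent to it. Its two chord ends are not ignored and have opposite sides, so (II) fails. Condition (I) holds with $c=2$ and $B=[0,4]$.

\subsection{Testing all routings at once}

Checking Theorem \ref{char} separately for each $c$ would take quadratic time. We avoid this with a single sweep.

\begin{prop}\label{sweep}
In time $O(n+m+|R|)$ one can decide whether (I) or (II) holds for some $c$ and, if so, construct a solution.
\end{prop}

\begin{proof}
Lemma \ref{bundles} gives the bundles, and hence $A$. Let $c$ increase from $0$ to $s$. For each bundle, maintain the numbers of its ends with $z_0\sigma_c=1$ and with $z_0\sigma_c=-1$. For each branch, maintain the number of bundles for which both numbers are positive. A chord changes route at most twice during the sweep, and each change takes constant time. So we can maintain $|F(c)|$ and the membership table of $F(c)$ in total time $O(n+|R|)$. The same holds for $F'(c)$, because each chord is ignored for only two values of $c$. This settles (II).

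For (I), we need to describe $N(c)$. Among the chords passing over $c$, let $a(c)$ be the largest left position and $b(c)$ the smallest right position. If there is no such chord, put $a(c)=-1$ and $b(c)=s+1$. The chords passing over $c$ are exactly those with positions $i\leqslant a(c)$ and $j\geqslant b(c)$. Call two indices \textbf{equivalent} if the same chords pass over them, that is, if they have the same pair $(a,b)$. Equivalent indices define the same routing.

The values $a(c)$ are computed with a stack. On reaching $c\geqslant1$, push $c-1$, then pop as long as the top index is not the left position of a chord with right position larger than $c$. The top index is then $a(c)$, and an empty stack means $a(c)=-1$. The values $b(c)$ are obtained symmetrically, and radix sorting gives the equivalence classes.

Write $a=a(c)$ and $b=b(c)$. We claim that $N(c)$ consists of
\begin{itemize}
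\item the class of $c$;
\item the index $a$, if $a\geqslant0$ and $b(a)>c$;
\item the index $b$, if $b\leqslant s$ and $a(b)<c$.
\end{itemize}
Indeed, an index $t$ is crossed by no diverted route if and only if $a\leqslant t\leqslant b$. It is crossed by no direct route if and only if every chord passing over $t$ also passes over $c$. For $t=a$ and $t=b$, this last condition reads $b(a)>c$ and $a(b)<c$ respectively. For $a<t<b$, every chord passing over $c$ passes over $t$, so the condition says that $t$ is equivalent to $c$. As the class of $c$ lies strictly between $a$ and $b$, the claim follows.

We test (I) only when the sweep reaches the first index $c$ of a class. Scan $N(c)$ and count the elements of $F(c)$ in $A\cap N(c)$. Then (I) holds if and only if this count is $|F(c)|$ and, in addition, $|F(c)|$ is odd or $A\cap N(c)\neq F(c)$. By the claim, all these scans together visit at most $3(s+1)$ indices. Once $c$ is known, the construction in the proof of Theorem \ref{char} takes linear time.
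\end{proof}

\subsection{Connecting all pairs}

Listing all pairs takes quadratic space, so we treat this case separately. When $e$ exists, let $U$ be the multigraph obtained from $T$ by adding an edge $p_sp_0$, and put $U_c=U-V(T_c)$. This is a tree unless it is empty. The criterion below is that of \cite{BBY} in our notation; we include a proof because it yields the algorithm.

\begin{prop}\label{all}
If $G$ is bipartite, then $\pW(G)\leqslant2$ if and only if $T$ is a path. If $G$ has a stubborn edge, then $\pW(G)\leqslant2$ if and only if some $U_c$ is empty or a path. In both cases the condition can be tested, and a colouring found, in time $O(n+m)$.
\end{prop}

\begin{proof}
In an oriented tree, two in-neighbours of a node are not joined by a directed path, and neither are two out-neighbours. So all pairs of nodes are joined by directed paths if and only if the tree is a directed path. This settles the bipartite case.

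Suppose that $e$ exists, and take an orientation of $T$ with a turn $c$. Orient $U_c$ by keeping the arcs at positions larger than $c$, reversing those at positions smaller than $c$, and directing the added edge, if present, from $p_s$ to $p_0$. By Lemma \ref{turns}, a pair on one side of $c$ cannot be diverted, and a pair with an end on each side cannot be direct. It follows that a pair of nodes outside $T_c$ is direct or diverted if and only if it is joined by a directed path in $U_c$. This proves necessity.

Conversely, if $U_c$ is empty or a path, direct it so that it traverses $p_{c+1},\dots,p_s,\allowbreak p_0,\dots,p_{c-1}$ in this order, and undo the reversal above. Orient the spine edges at $p_c$ away from $p_c$, and orient $T_c$ towards $p_c$. Then $c$ is the only turn, all pairs outside $T_c$ are served, and every path from a node to its root is directed. The remaining pairs are served as in case (II) of Theorem \ref{char}.

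Finally, count in each branch the nodes of degree at least 3 in $U$. Deleting $T_c$ changes the degrees of at most two other nodes, so each $c$ can then be tested in constant time.
\end{proof}

\section{Colour-connectivity}

A \textbf{tour} is a closed walk of positive length that is properly coloured and whose last edge differs in colour from its first. Two tours through a common vertex can be merged into one. Indeed, suppose that they arrive there with colours $\alpha,\alpha'$ and depart with colours $\beta,\beta'$. After reversing the second tour if necessary, we have $\alpha\neq\beta'$ and $\alpha'\neq\beta$. Hence every two vertices lie on a common tour if and only if there is a spanning tour.

\begin{theorem}\label{tours}
A graph $G$ has a colouring with a spanning tour if and only if its minimum degree is at least 2, and then three colours are enough. Two colours are enough if and only if one of the following holds:
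\begin{itemize}
\item[(i)] $G$ is bipartite and bridgeless;
\item[(ii)] $G$ has a stubborn edge $e$ and $G-e$ is bridgeless;
\item[(iii)] $G$ is non-bipartite, has no stubborn edge, and has no bridge with a bipartite side.
\end{itemize}
An optimal colouring can be found in time $O(n+m)$.
\end{theorem}

Condition (iii) is Bouchet's condition \cite{Bou} for a nowhere-zero flow in a connected unbalanced signed graph, here with all edges negative. We do not use flows.

\begin{proof}
A tour needs two colours at each of its vertices, so it avoids vertices of degree 1. Suppose that there are none. Colour a cycle properly with at most three colours. We enlarge the resulting tour $W$ step by step, recording for each vertex of $W$ the two colours of one passage through it.

If $W$ is not spanning, leave $V(W)$ along an edge and continue without backtracking until $V(W)$ is reached again or a vertex is repeated.
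\begin{itemize}
\item In the first case we get a walk $Q$ with at least two edges from some $a\in V(W)$ to some $b\in V(W)$. Colour it properly, so that its first edge avoids the recorded arrival colour at $a$ and its last edge avoids the recorded departure colour at $b$. Starting at $b$, go once round $W$, continue to $a$ and follow $Q$.
\item In the second case we get a path $Q$ from some $a\in V(W)$ to a vertex $d$ of a new cycle $C$. Colour $Q$ properly, avoiding on its first edge both colours recorded at $a$. Colour $C$ alternately, from $d$ to $d$, with the two colours not on the last edge of $Q$. Go round $W$ twice, and insert $Q\,C\,Q^{-1}$ at the recorded passage through $a$ in one of the rounds.
\end{itemize}
In both cases we obtain a larger tour that still contains the recorded passages. Only the recorded colours need to be stored, so the process takes linear time.

Now consider two colours. If $G$ is bipartite or has a stubborn edge $e$, we are in the setting of Lemma \ref{dict}. By its proof, a properly coloured walk uses $e$ at most once, so a tour, which can be repeated, avoids $e$. A spanning tour therefore exists exactly when $H$ is strongly oriented. This gives (i) and (ii).

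A bridge with a bipartite side is always an obstruction. A spanning tour would cross it twice with an even number of edges in between, and this is impossible when two colours alternate.

It remains to treat the case where the algorithm of Theorem \ref{nostub} returns a colouring; we keep the notation of that proof. Suppose that some leaf of $T$ outside the spine contains no end of an odd edge. Then its edge in $T$ is a bridge of $G$ with a bipartite side. So assume that there is no such leaf, which is easily checked. We show that the colouring has a spanning tour.

Every vertex $w$ is reached from an end $a$ of an incoming edge $ab$. If $w$ is outside the spine, take $a$ in a leaf of $T$ at or below $w$. Otherwise, take for $a$ an end of $g'$ at position $c$. Each of $b$ and $w$ reaches $x$ or $y$. Go backwards from $\{x,y\}$ to $b$, traverse $ba$, and go forwards through $w$ to $\{x,y\}$. This walk can be closed into a tour by $e$ if its ends are distinct, and by $e\,W_y\,e$ or $e\,W_x\,e$ otherwise. All these tours contain $x$, so they can be merged.
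\end{proof}

\section{Three hard variants}

We reduce from two NP-complete problems \cite{GJ}. \textsc{Monotone Sat} asks whether a formula in conjunctive normal form is satisfiable, each clause having only positive or only negative literals. \textsc{Set Splitting} asks whether the elements of a set system can be 2-coloured so that each set has both colours. We assume that all clauses and sets are non-empty and that every variable or element occurs. The three problems below are in NP, since a shortest properly coloured walk uses each edge at most once in each direction.

A \textbf{bow tie} at $r$ consists of two triangles sharing only $r$, coloured $1,2,1$ and $2,1,2$ starting from $r$. Its directed version appears in \cite{MG}. A properly coloured walk that ends at $r$ can be continued by any one that starts at $r$, after inserting one of the triangles if necessary. So, in the presence of a bow tie, a colouring is connecting if and only if there are properly coloured walks from $r$ to every vertex and from every vertex to $r$.

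\subsection{Partial colourings}

\begin{theorem}\label{ext}
For each $k\geqslant2$, it is NP-complete to decide whether a partial $k$-edge-colouring extends to a connecting $k$-edge-colouring, even if the uncoloured edges form a star.
\end{theorem}

\begin{proof}
Given a monotone formula, start with a bow tie at $r$. For each variable $t$, add a vertex $v_t$, an uncoloured edge $rv_t$, and $k-2$ pendant edges at $v_t$ with colours $3,\dots,k$. For each clause $C$, add a vertex $w_C$ adjacent to the vertices of its variables. The edges at $w_C$ have colour 1 if $C$ is positive and colour 2 if $C$ is negative.

Let an extension give colour $\gamma_t$ to $rv_t$. A leaf or clause vertex $w$ sees only one colour, so no properly coloured walk passes through it. Thus $w$ is joined to $r$ if and only if it has a neighbour $v_t$ such that $\gamma_t$ is not the colour at $w$. For the leaves, this says that every $\gamma_t$ is 1 or 2. For the clause vertices, it then says that the formula is satisfied when $t$ is true exactly if $\gamma_t=2$. All other vertices are adjacent to $r$.
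\end{proof}

\subsection{Digraphs}

An arc-colouring is \textbf{connecting} if there is a properly coloured directed walk from every vertex to every other. The next theorem is the counterpart for walks of the theorem of \cite{DMP} on paths. The two parameters can differ, see \cite{MG}.

\begin{theorem}\label{dir}
It is NP-complete to decide whether a strongly connected digraph has a connecting 2-arc-colouring.
\end{theorem}

\begin{proof}
Given a set system, start with two directed triangles sharing a vertex $r$. For each element $t$, add a vertex $v_t$ and the arc $rv_t$. For each set $C$, add vertices $w_C,y_C$ and the arc $y_Cr$. Then add the following directed paths, all with new internal vertices: a path of length 3 from $v_t$ to $w_C$ for each $t\in C$, and two paths, of lengths 3 and 4, from $w_C$ to $y_C$. The digraph is strongly connected.

Take a connecting colouring and let $\gamma_t$ be the colour of $rv_t$. Each added path $q_0\dots q_l$ is properly coloured, because every walk from $r$ to $q_{l-1}$ ends with $q_0\dots q_{l-1}$, every walk from $q_1$ to $r$ starts with $q_1\dots q_l$, and $l\geqslant3$. The same walks show that a path from $v_t$ starts, and hence ends, with colour $3-\gamma_t$. They also show that both paths into $y_C$ end with the colour not on $y_Cr$. These two paths therefore start with different colours. Since their internal vertices are reached from $r$, arcs of both colours enter $w_C$. So $\gamma$ splits $C$.

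Conversely, let $\gamma$ split every set. Colour the triangles as a bow tie, give colour $\gamma_t$ to $rv_t$ and colour 1 to each $y_Cr$, and colour the added paths alternately as just described. Each $w_C$ is entered in both colours by properly coloured walks from $r$, and left in both colours by properly coloured walks to $r$. Hence every vertex lies on a properly coloured walk from $r$ to $r$.
\end{proof}

\subsection{Trails}

By Lemma \ref{dict}, connecting by trails is an orientation problem involving two arc-disjoint paths. It is close to the Steiner rooted 2-arc-connected orientation problem, which B\'erczi, H\"orsch, Imolay and Schwarcz \cite{BHIS} proved NP-hard. We need in addition a bipartite graph in which all pairs of vertices are served, so we give a direct reduction.

\begin{theorem}\label{trail}
It is NP-complete to decide whether a graph $G$ has a 2-edge-colouring in which every two vertices are joined by a properly coloured trail, even if $\pW(G)=2$.
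\end{theorem}

\begin{proof}
Take the conjunction of two copies of a monotone formula on disjoint sets of variables. We build a graph $G$ together with a frame $(V_1,V_2)$.
\begin{itemize}
\item Start with a triangle $rxy$, where $r\in V_1$ and $x,y\in V_2$.
\item For each clause $C$, add a vertex $w_C$ and, for each literal of $C$, a new neighbour of $w_C$, called an \textbf{occurrence}. If $C$ is positive, put $w_C$ in $V_1$ and its occurrences in $V_2$. If $C$ is negative, do the opposite.
\item Join each $w_C$ and each occurrence to $r$ by an \textbf{access path}. It has length 1 if the vertex is in $V_2$, and length 2, with a new middle vertex, otherwise.
\item For each positive occurrence $u$ and negative occurrence $v$ of the same variable, add a \textbf{conflict path} $uabv$ with new vertices $a,b$.
\item Attach two leaves to each $w_C$, and one leaf to each occurrence and to each internal vertex of a conflict path.
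\end{itemize}
The remaining vertices can be placed so that $xy$ is the only odd edge, and we may assume that it is outgoing. The spine has three nodes and $U_1$ is a single edge, so $\pW(G)=2$ by Proposition \ref{all}.

$\Rightarrow$: Suppose that all pairs are joined by properly coloured trails. By Lemma \ref{dict}, two leaves cannot both have out-degree 0. So, in the part of $G$ built from one of the two copies, all leaves have in-degree 0. We work in that part, which does not include $r,x,y$. Any two of its leaves must satisfy (b) of Lemma \ref{dict} with edge-disjoint paths. Hence \emph{at least two arcs leave each set of its vertices that contains two leaves}.

Consider a conflict path $uabv$. The set formed by $a$, $b$ and their leaves shows that $a\to u$ and $b\to v$. Thus all edges of conflict paths at an occurrence enter it. Suppose that $a\to b$, the other case being symmetric. The only edges that can leave the set formed by $b$, $v$ and their leaves are the first edge of the access path of $v$ and the edge from $v$ to its clause vertex. So both leave $v$.

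Call an occurrence \textbf{selected} if it is entered by the edge from its clause vertex. We have just shown that no two complementary occurrences are both selected. The set formed by $w_C$ and its two leaves shows that each clause $C$ has a selected occurrence. Making the selected literals true satisfies the formula.

$\Leftarrow$: Given a satisfying assignment, select one true occurrence in each clause. Orient $r\to x$ and $r\to y$, the access paths towards $r$, and the pendant edges away from the leaves. Orient the edge between $w_C$ and an occurrence $u$ towards $u$ if $u$ is selected, and towards $w_C$ otherwise. On a conflict path $uabv$, put $a\to u$ and $b\to v$. At least one of $u,v$ is not selected; direct $ab$ towards the neighbour of such an occurrence.

This orientation is acyclic and all vertices other than $x,y$ reach $r$. So every pair that contains $r$, $x$ or $y$ is joined by a directed path or by the edge $xy$.

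Call \textbf{rich} the clause vertices, the unselected occurrences and the tails of the middle arcs of conflict paths. Each of them has two arc-disjoint paths to $r$, running through two different access paths. Call \textbf{poor} the other vertices outside $\{r,x,y\}$. These are the leaves, the selected occurrences, the heads of the middle arcs of conflict paths and the middle vertices of access paths. A poor vertex has out-degree 1. It also has at most one poor in-neighbour, since on a conflict path the neighbour of a selected occurrence is always rich. Hence the poor vertices induce disjoint directed paths, each followed by an arc to $r$ or to a rich vertex.

Let $u,v\notin\{r,x,y\}$ be distinct. If they lie on the same poor path, (a) of Lemma \ref{dict} applies. Otherwise, let $Y$ be a vertex set that contains both and avoids $r,x,y$. At least two arcs leave $Y$: this is clear if $Y$ contains a rich vertex, and otherwise we find them by following the poor paths of $u$ and $v$. By Menger's theorem, there are arc-disjoint paths from $u$ and from $v$ to $r$. Extending one by $rx$ and the other by $ry$ gives (b).
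\end{proof}

\section{Conclusion}

We can now state our main theorem.

\begin{theorem}\label{main}
Let $G$ be a connected graph with $n$ vertices and $m$ edges, and let $R$ be a non-empty set of demands.
\begin{itemize}
\item The number $\pW(G)$ and an optimal connecting colouring can be computed in time $O(n+m)$.
\item If $G$ has a cycle, then $\pW(G,R)$ and an optimal colouring can be computed in time $O(n+m+|R|)$.
\item If $G$ is a tree, then deciding whether $\pW(G,R)\leqslant k$ takes time $O(n+|R|)$ for $k\leqslant2$ and is NP-complete for each $k\geqslant3$.
\end{itemize}
\end{theorem}

\begin{proof}
Section \ref{easy} deals with one colour, with three colours on graphs with a cycle, and with trees when all pairs are required or $k\geqslant3$. For two colours, first test whether $G$ is bipartite. If it is, apply Corollary \ref{bip}, or Proposition \ref{all} for all pairs. If it is not, Theorem \ref{nostub} provides either a colouring that meets every possible demand or a stubborn edge. In the latter case, apply Theorem \ref{char} and Proposition \ref{sweep}, or Proposition \ref{all} for all pairs.
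\end{proof}

Our algorithms do not control the lengths of the walks, and the questions of \cite{BBY} on the stretch of connecting colourings are not addressed here. The reductions suggest two further questions. Is the extension problem of Theorem \ref{ext} fixed-parameter tractable in the number of precoloured edges? Does Theorem \ref{trail} still hold for planar graphs, or for graphs of maximum degree 3?

\begin{thebibliography}{BHIS25}

\bibitem[BBY19]{BBY} J. Bang-Jensen, T. Bellitto and A. Yeo. Proper-walk connection number of graphs. arXiv:1907.00428, 2019.

\bibitem[BHIS25]{BHIS} K. B\'erczi, F. H\"orsch, A. Imolay and T. Schwarcz. Fixed-parameter tractability and hardness for Steiner rooted and locally connected orientations. arXiv:2511.02081, 2025.

\bibitem[BFG+12]{Bor} V. Borozan, S. Fujita, A. Gerek, C. Magnant, Y. Manoussakis, L. Montero and Z. Tuza. Proper connection of graphs. \emph{Discrete Math.} 312:2550--2560, 2012.

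\bibitem[Bou83]{Bou} A. Bouchet. Nowhere-zero integral flows on a bidirected graph. \emph{J. Combin. Theory Ser. B} 34:279--292, 1983.

\bibitem[DMP20]{DMP} G. Ducoffe, R. Marinescu-Ghemeci and A. Popa. On the (di)graphs with (directed) proper connection number two. \emph{Discrete Appl. Math.} 281, 2020.

\bibitem[FSS20]{FSS} A. Fiedorowicz, E. Sidorowicz and \'E. Sopena. Proper connection and proper-walk connection of digraphs. arXiv:2009.06331, 2020.

\bibitem[GJ79]{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979. Problems LO2 and SP4.

\bibitem[GM18]{GM} W. Goddard and R. Melville. Properly colored trails, paths, and bridges. \emph{J. Comb. Optim.} 35, 2018.

\bibitem[HT84]{HT} D. Harel and R. E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM J. Comput.} 13:338--355, 1984.

\bibitem[HM89]{HM} R. Hassin and N. Megiddo. On orientations and shortest paths. \emph{Linear Algebra Appl.} 114/115:589--602, 1989.

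\bibitem[HL20]{HL} Z. Huang and X. Li. Hardness results for three kinds of colored connections of graphs. arXiv:2001.01948, 2020.

\bibitem[MG16]{MG} R. Melville and W. Goddard. Coloring graphs to produce properly colored walks. arXiv:1610.04874, 2016.

\bibitem[Rob39]{Rob} H. E. Robbins. A theorem on graphs, with an application to a problem of traffic control. \emph{Amer. Math. Monthly} 46:281--283, 1939.

\bibitem[Saa96]{Saad} R. Saad. Finding a longest alternating cycle in a 2-edge-coloured complete graph is in RP. \emph{Combin. Probab. Comput.} 5:297--306, 1996.

\end{thebibliography}

\end{document}
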